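\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\weight}{weight}
\newcommand\RR{\mathbb{R}}
\newcommand\bx{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the multivariate hook length formula\\ for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the multivariate hook length formula for $d$-complete posets directly
from the axioms. The weighted sum over linear extensions is an exponential
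integral over the cone of order-reversing functions. After a triangular change
of variables, this integral can be evaluated one diagonal at a time. Its
convergence at a single point, where all the new variables equal $1$, then
forces the new variables to be the hook polynomials.
\end{abstract}

\section{Introduction}

For a few families of posets, the number of linear extensions is $n!$ divided
by a product of $n$ hook lengths, one for each element. The classical cases are
Young diagrams, shifted Young diagrams and rooted trees. All three belong to
the class of $d$-complete posets introduced by Proctor \cite{Pro99a,Pro99b},
and the hook length formula for this class is due to Peterson and Proctor
\cite{Pro14}. Kim and Yoo \cite{KY19} gave a proof by $q$-integrals, with some
cases checked by computer.

The formula has a multivariate refinement. For root systems, it is the lowest
degree part of Nakada's colored hook formula \cite{Nak08}. Naruse and Okada
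\cite[Corollary~5.4]{NO19} obtained it for $d$-complete posets, together with a
skew version, from equivariant $K$-theory. Mihalcea, Naruse and Su reproved
Nakada's formula with Segre--MacPherson classes \cite{MNS22}, and then gave a
short algebraic proof in the twisted group ring of Kostant and Kumar
\cite{MNS24}. To pass from roots to posets one needs two further results: the
correspondence between $d$-complete posets and dominant minuscule Weyl group
elements \cite{Pro99b,Ste01}, and the identification of hooks with inversion
roots \cite[Lemma~IV]{Pro14}.

The work closest to ours is that of Nguyen, Vulakh and Woodruff \cite{NVW25},
who avoid Lie theory by extending the RSK correspondence to $d$-complete
posets. Their model is the proof for Young diagrams by Pak \cite{Pak01} and its
multivariate form by Postnikov, recorded in \cite{Hop14}. Most of their effort
goes into showing that the correspondence carries hook vectors to diagonal
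sums. They construct a special insertion order and follow each hook through the
insertions in six cases.

We give a shorter proof of the same theorem. Below, $D(p)$ is the
\emph{diagonal} containing $p$ and $H_p$ is the \emph{hook polynomial} of $p$, a
linear form in variables $x_D$ indexed by the diagonals.

\begin{mainthm}
For every $d$-complete poset $P$ with $n$ elements,
\[
  \sum_{T}\ \prod_{i=1}^n\frac1{x_{D(p_i)}+x_{D(p_{i+1})}+\dots+x_{D(p_n)}}
  =\prod_{p\in P}\frac1{H_p(\bx)},
\]
where $T=(p_1,\dots,p_n)$ runs over the linear extensions of $P$, listed from
the top down.
\end{mainthm}

The proof is self-contained and uses no tool beyond Tonelli's theorem.
Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:prelim}
derives the structure of diagonals from the axioms. A change of variables is
introduced in Section~\ref{sec:change}, its two main properties are proved in
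Section~\ref{sec:props}, and the theorem is deduced in Section~\ref{sec:proof}.

\subsection*{Proof sketch of Theorem \ref{thm:main}}

The left side of the formula is the integral of
$\exp(-\sum_p x_{D(p)}s_p)$ over the nonnegative order-reversing functions $s$
on $P$. We write the $x_D$ in terms of new variables $\beta_p$ by an explicit
triangular formula. If every $\beta_p$ is positive, reflecting the coordinates
along one diagonal deletes a minimal element $c$ and produces the factor
$1/\beta_c$. Hence the integral is $\prod_p1/\beta_p$
(Proposition~\ref{prop:integral}).

It remains to see that $\beta_p=H_p$. The recursive rule for hooks holds for the
$\beta_p$ by a one-line subtraction. The initial rule holds up to an error term
whose coefficients are nonpositive integers. If one of them were nonzero, the
integral would diverge at $\beta=(1,\dots,1)$, where we have just found it to
equal $1$ (Proposition~\ref{prop:initial}).

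The reflection is the toggle of Kirillov and Berenstein \cite{KB95}. Toggling a
whole diagonal is the basic step of \cite{Pak01} and \cite{NVW25}, and toggles
are used similarly for minuscule posets in \cite{GPT18}. We borrow that step.
What we add is the use of the $\beta_p$ as coordinates and the convergence
argument. Together they replace the insertion orders and the case analysis of
hooks, and no bijection has to be constructed.

\section{Definitions}\label{sec:defs}

All posets are finite. If $v$ covers $u$, we write $u\lessdot v$, call $v$ an
\emph{upper cover} of $u$ and $u$ a \emph{lower cover} of $v$, and say that $u$
and $v$ are \emph{adjacent}.

\begin{definition}
For $k\ge3$, the poset $d_k(1)$ consists of a chain of $k-2$ elements (the
\emph{tail}), two incomparable elements above it (the \emph{sides}), and a chain
of $k-2$ elements above both sides (the \emph{neck}). An interval $[p,q]$
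isomorphic to some $d_k(1)$ is a \emph{$d$-interval} with \emph{bottom} $p$ and
\emph{top} $q$. It is a \emph{diamond} if $k=3$. A \emph{$d^-$-convex set} is a
convex subset isomorphic to some $d_k(1)$ with its maximum deleted.
\end{definition}

The \emph{interior} of a $d$-interval $[p,q]$ is $[p,q]\setminus\{p,q\}$. Unless
$[p,q]$ is a diamond, its interior is a smaller $d$-interval with the same
sides. The \emph{inner pair} of $[p,q]$ consists of the two sides if $[p,q]$ is
a diamond, and of the bottom and top of the interior otherwise. We call an
element \emph{a top} if it is the top of some $d$-interval, or equivalently if
it lies in some neck. We use \emph{a bottom} in the same way.

\begin{definition}[\cite{Pro99a,PS19}]
A poset is \emph{$d$-complete} if:
\begin{itemize}
\item[(D1)] every $d^-$-convex set becomes a $d$-interval when a suitable
  element is added (necessarily as the top);
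\item[(D2)] a $d$-interval contains all lower covers of its top;
\item[(D3)] no two $d^-$-convex sets differ only in their minimal elements.
\end{itemize}
\end{definition}

From now on $P$ is a $d$-complete poset with $n$ elements.

\begin{definition}
The \emph{diagonals} of $P$ are the classes of the equivalence relation
generated by $p\sim q$ for all $d$-intervals $[p,q]$. The diagonal of $p$ is
$D(p)$. Two diagonals are \emph{adjacent} if an element of one is adjacent to an
element of the other.
\end{definition}

\begin{definition}\label{def:hook}
Take an indeterminate $x_D$ for each diagonal $D$. The \emph{hook polynomials}
$H_p=H_p(\bx)$ are given by two rules:
\begin{itemize}
\item[(H1)] if $p$ is not a top, then $H_p=\sum_{q\le p}x_{D(q)}$;
\item[(H2)] if $[p,q]$ is a $d$-interval with sides $w,z$, then
  $H_q=H_w+H_z-H_p$.
\end{itemize}
\end{definition}

The rules are unambiguous by Proposition~\ref{prop:unique} below. The
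coefficients of $H_p$ form the hook vector of $p$ in the sense of \cite{NVW25}.

We write a linear extension as a list $T=(p_1,\dots,p_n)$ in which larger
elements of $P$ come earlier, and put
$\weight(T)=\prod_{i=1}^n\bigl(\sum_{j=i}^n x_{D(p_j)}\bigr)^{-1}$.\footnote{In
the statement in \cite{NVW25} the summand is printed as $x_{D(p_i)}$. The
example and the proof there show that $x_{D(p_j)}$ is meant.}

\begin{theorem}\label{thm:main}
As rational functions of the $x_D$,
\[
  \sum_T\weight(T)=\prod_{p\in P}\frac1{H_p(\bx)},
\]
where $T$ runs over all linear extensions of $P$.
\end{theorem}

At $x_D=1$ every weight is $1/n!$, and the theorem becomes the formula of
Peterson and Proctor for the number of linear extensions.

\begin{example}\label{ex:d4}
Number the elements of $d_4(1)$ so that
$1\lessdot2\lessdot3,4\lessdot5\lessdot6$. The diagonals are $\{1,6\}$,
$\{2,5\}$, $\{3\}$, $\{4\}$, with variables $x_1,x_2,x_3,x_4$. Rule (H1) gives
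$H_1=x_1$, $H_2=x_1+x_2$, $H_3=x_1+x_2+x_3$ and $H_4=x_1+x_2+x_4$. Rule (H2)
gives $H_5=x_1+x_2+x_3+x_4$ and $H_6=x_1+2x_2+x_3+x_4$.
\end{example}

\section{Preliminary results}\label{sec:prelim}

The facts in this section are known in substance
\cite{Pro99a,Pro99b,PS19,NVW25}, and the argument for Lemma~\ref{lem:three} is
the one in \cite[Section~3]{NVW25}, credited there to Proctor. We prove all of
them. Axioms (D1) and (D2) give at once:
\begin{itemize}
\item[$(*)$] If distinct elements $u,v$ cover $p$, then $p$ is the bottom of a
  diamond whose top has exactly $u$ and $v$ as its lower covers.
\end{itemize}

\begin{lemma}\label{lem:three}
No element has three upper covers.
\end{lemma}

\begin{proof}
Call a set of three elements a \emph{triangle} if any two of them cover a common
element. Three upper covers of one element would form a triangle. Given a
triangle, $(*)$ provides for each of its three pairs an element whose lower
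covers are exactly that pair. These three elements are distinct and form a new
triangle. Iterating gives arbitrarily long chains, which is impossible.
\end{proof}

A \emph{fork} is a convex set made of a nonempty chain and two incomparable
elements above that chain. For example, the tail and sides of a $d$-interval
form a fork. Such Y-shaped sets also appear in \cite{PS19}.

\begin{lemma}\label{lem:fork}
Let $Y$ be a fork with minimum $u$. Then
\begin{itemize}
\item[\textup{(1)}] $Y$ contains all upper covers of $u$;
\item[\textup{(2)}] $Y$ consists of the tail and sides of some $d$-interval;
\item[\textup{(3)}] no other fork differs from $Y$ only in its minimum.
\end{itemize}
\end{lemma}

\begin{proof}
Induct on $|Y|$. For $|Y|=3$ the claims are Lemma~\ref{lem:three}, (D1) and
(D3). Otherwise $Y\setminus\{u\}$ is a fork, and its minimum $v$ is the only
upper cover of $u$ in $Y$. If $u$ had an upper cover $v'\notin Y$, then by $(*)$
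some $r$ would cover both $v$ and $v'$. By induction $r\in Y$, so $v'\in Y$ by
convexity, a contradiction. This proves (1).

By induction, $Y\setminus\{u\}$ consists of the tail and sides of a $d$-interval
$[v,q]$. By (1) we have $[u,q]=\{u\}\cup[v,q]$. This set is $d^-$-convex, so
(D1) gives (2). A fork differing from $Y$ only in its minimum $u'$ would
likewise make $\{u'\}\cup[v,q]$ a $d^-$-convex set, against (D3).
\end{proof}

By (D2) and Lemma~\ref{lem:fork}(1), every $d$-interval $[p,q]$ has the
following property.
\begin{itemize}
\item[$(\dagger)$] If $[p,q]$ is a diamond, its inner pair is both the set of
  upper covers of $p$ and the set of lower covers of $q$. Otherwise its interior
  is a $d$-interval $[u,v]$, where $u$ is the only upper cover of $p$ and $v$ is
  the only lower cover of $q$.
\end{itemize}

\begin{prop}\label{prop:unique}
Two $d$-intervals with the same top, or with the same bottom, are equal.
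\end{prop}

\begin{proof}
Induct on the size of the intervals. By $(\dagger)$, either both are diamonds
with the same sides, or their interiors are $d$-intervals sharing a top or a
bottom. In either case the interiors coincide. If the two intervals share their
top, delete it and apply (D3). If they are $[p,q]$ and $[p,q']$ with $q\ne q'$,
let $w,z$ be their sides. Then $[w,q]\cup[w,q']$ and $[z,q]\cup[z,q']$ are forks
differing only in their minima, against Lemma~\ref{lem:fork}(3).
\end{proof}

Consequently each diagonal is a chain $c_0<\dots<c_k$ in which every
$[c_{i-1},c_i]$ is a $d$-interval. In particular, no two of its elements are
adjacent. The element $c_k$ is not a bottom, so by $(*)$ it has at most one
upper cover.

\begin{prop}\label{prop:diag}
Let $C=\{c_0<\dots<c_k\}$ be a diagonal, and let $r$ be an element with
$r\not<c_0$. Then $D(r)$ is adjacent to $C$ if and only if $r$ covers $c_k$ or
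belongs to the inner pair of some $[c_{i-1},c_i]$.
\end{prop}

\begin{proof}
Let $N$ be the set of elements adjacent to an element of $C$. By $(\dagger)$, it
consists of the elements named in the statement and the lower covers of $c_0$.
So we must show that if a diagonal meets $N$, each of its elements lies in $N$
or below $c_0$. Moving up and down that diagonal, it suffices to prove the
following for every $d$-interval $[p,q]$:
\[
  \text{(a) if $p\in N$, then $q\in N$;}\qquad
  \text{(b) if $q\in N$, then $p\in N$ or $p<c_0$.}
\]
By $(\dagger)$, $C$ contains an upper cover of $p$ exactly when it contains a
lower cover of $q$, and then $p,q\in N$. Assume that it contains neither.

(a) Here $p$ covers some $c_i$. If $c_i$ has a second upper cover, it is a
bottom by $(*)$. If not, $[c_i,q]=\{c_i\}\cup[p,q]$ is $d^-$-convex, and $c_i$
is a bottom by (D1). Thus $i<k$. Since $c_{i+1}$ does not cover $p$, property
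$(\dagger)$ shows that the interior of $[c_i,c_{i+1}]$ is a $d$-interval with
bottom $p$. By Proposition~\ref{prop:unique} it is $[p,q]$, so
$q\lessdot c_{i+1}$.

(b) Here some $c_i$ covers $q$. If $i=0$, then $p<c_0$. Otherwise, since $q$
does not cover $c_{i-1}$, the interior of $[c_{i-1},c_i]$ is a $d$-interval with
top $q$. Again it is $[p,q]$, so $c_{i-1}\lessdot p$.
\end{proof}

\section{Defining the change of variables}\label{sec:change}

For $p,q\in P$, put
\[
  a(p,q)=\begin{cases}
    2&\text{if $D(p)=D(q)$,}\\
    -1&\text{if $D(p)$ and $D(q)$ are adjacent,}\\
    0&\text{otherwise.}
  \end{cases}
\]

\begin{definition}
A vector $\beta\in\RR^P$ is \emph{balanced} if
$\beta_p+\beta_q=\beta_w+\beta_z$ for every $d$-interval $[p,q]$ with sides
$w,z$. For any $\beta\in\RR^P$ and any upper set $U$ of $P$, define
$y^U\in\RR^U$ by
\begin{equation}\label{eq:y}
  y^U_p=\beta_p+\sum_{q\in U,\ q<p}a(p,q)\,\beta_q .
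\end{equation}
\end{definition}

Being balanced is just rule (H2). Note that the all-ones vector is balanced.
The map $\beta\mapsto y^P$ is unitriangular, so it is a linear automorphism of
$\RR^P$.

\begin{example}
For the poset of Example~\ref{ex:d4},
\[
  y^P=(\beta_1,\ \beta_2-\beta_1,\ \beta_3-\beta_2,\ \beta_4-\beta_2,\
  \beta_5-\beta_4-\beta_3+2\beta_2-\beta_1,\ \beta_6-\beta_5-\beta_2+2\beta_1).
\]
The all-ones vector is sent to $(1,0,0,0,0,1)$. Negative entries can also occur:
for a root covering $m$ leaves, the all-ones vector gives $1-m$ at the root.
\end{example}

\begin{lemma}\label{lem:balanced}
If $\beta$ is balanced, then $y^U$ is constant on $C\cap U$ for every upper set
$U$ and every diagonal $C$. Conversely, if $y^P$ is constant on diagonals, then
$\beta$ is balanced.
\end{lemma}

\begin{proof}
Let $[p,q]\subseteq U$ be a $d$-interval with inner pair $\{u,v\}$. We have
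$a(p,\cdot)=a(q,\cdot)$. By Proposition~\ref{prop:diag}, the elements $r$ with
$r<q$, $r\not<p$ and $a(q,r)\ne0$ are exactly $p,u,v$. Hence
\[
  y^U_q-y^U_p=\beta_p+\beta_q-\beta_u-\beta_v .
\]
The inner pair consists either of the sides or of the ends of a smaller
$d$-interval with the same sides. So, by induction on size, the right side
vanishes for all $d$-intervals of $P$ if and only if $\beta$ is balanced.
\end{proof}

\begin{remark}
In Lie-theoretic terms, $a$ comes from the Cartan matrix of the diagonals. When
the $y^P_p$ are simple roots, the solution $\beta$ of \eqref{eq:y} lists the
inversion roots used in \cite{Pro14,Nak08,NO19}. We do not need this
interpretation.
\end{remark}

\section{Properties of the change of variables}\label{sec:props}

For an upper set $U$, let $\Omega_U$ be the cone of all $s\in\RR_{\ge0}^U$ such
that $s_p\ge s_q$ whenever $p\lessdot q$. For $y\in\RR^U$, put
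\[
  Z_U(y)=\int_{\Omega_U}\exp\Bigl(-\sum_{p\in U}y_ps_p\Bigr)\,ds\ \in(0,\infty],
\]
with $Z_\emptyset=1$. The first lemma is standard and holds for any poset;
compare \cite{BFLR12}.

\begin{lemma}\label{lem:cone}
If $Z_P(y)$ is finite, then $\sum_{q\in I}y_q>0$ for every nonempty lower set
$I$, and
\[
  Z_P(y)=\sum_{T=(p_1,\dots,p_n)}\ \prod_{i=1}^n\frac1{y_{p_i}+\dots+y_{p_n}}.
\]
\end{lemma}

\begin{proof}
The cones $0\le s_{p_1}\le\dots\le s_{p_n}$, one for each linear extension,
cover $\Omega_P$ and overlap in null sets. Substituting
$s_{p_i}=t_1+\dots+t_i$ in each of them gives
\[
  Z_P(y)=\sum_T\prod_{i=1}^n\int_0^\infty e^{-(y_{p_i}+\dots+y_{p_n})t_i}\,dt_i .
\]
Every factor is positive, so every factor must be finite. Finally, each nonempty
lower set equals $\{p_i,\dots,p_n\}$ for some $T$ and $i$.
\end{proof}

\begin{prop}\label{prop:integral}
If $\beta$ is balanced and all its entries are positive, then for every upper
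set $U$,
\[
  Z_U(y^U)=\prod_{p\in U}\frac1{\beta_p}.
\]
\end{prop}

\begin{proof}
Induct on $|U|$, starting from $U=\emptyset$. Let $c_0$ be any minimal element
of $U$, and put $U'=U\setminus\{c_0\}$ and $b=\beta_{c_0}$. Write
$C=D(c_0)\cap U=\{c_0<\dots<c_k\}$ and $N=\{p\in U:a(p,c_0)=-1\}$. No element of
$U$ lies below $c_0$. So by Proposition~\ref{prop:diag}, $N$ is the disjoint
union of the inner pairs of $[c_0,c_1],\dots,[c_{k-1},c_k]$ and the upper cover
of $c_k$, if there is one.

In particular $N$ lies above $c_0$, so \eqref{eq:y} gives
$y^{U'}_p=y^U_p-a(p,c_0)\,b$ for all $p\in U'$. Also $y^U_{c_0}=b$, so $y^U$
equals $b$ on all of $C$ by Lemma~\ref{lem:balanced}. Therefore
\begin{equation}\label{eq:reflect}
  y^{U'}_p=\begin{cases}
    -b&\text{if $p\in C\setminus\{c_0\}$,}\\
    y^U_p+b&\text{if $p\in N$,}\\
    y^U_p&\text{otherwise.}
  \end{cases}
\end{equation}

Fix the coordinates $s_p$ for $p\in U\setminus C$, subject to the defining
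inequalities of $\Omega_U$ that involve only them. Let $\ell_i$ be the maximum
of $s$ on the upper covers of $c_i$, or $0$ if there are none. For $i\ge1$, let
$r_i$ be the minimum of $s$ on the lower covers of $c_i$. No two elements of $C$
are adjacent, so the remaining inequalities of $\Omega_U$ amount to
\[
  s_{c_0}\ge\ell_0,\qquad \ell_i\le s_{c_i}\le r_i\quad(1\le i\le k).
\]
For $\Omega_{U'}$ we omit the first of these. If $\ell_i>r_i$ for some $i$, both
fibers are empty, so assume otherwise.

By $(\dagger)$, $\ell_{i-1}+r_i$ is the sum of $s$ over the inner pair of
$[c_{i-1},c_i]$; for a diamond, it is the maximum plus the minimum of two
numbers. Adding these sums and $\ell_k$, we get
\[
  \ell_0+\sum_{i=1}^k(\ell_i+r_i)=\sum_{p\in N}s_p ,
\]
which is the identity underlying \cite[Lemma~5.9]{NVW25}. The substitutions
$t\mapsto\ell_i+r_i-t$ now give
\[
  \int_{\ell_0}^\infty e^{-bt}\,dt\ \prod_{i=1}^k\int_{\ell_i}^{r_i}e^{-bt}\,dt
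  =\frac1b\,\exp\Bigl(-b\sum_{p\in N}s_p\Bigr)
   \prod_{i=1}^k\int_{\ell_i}^{r_i}e^{bt}\,dt .
\]
Multiply by $\exp(-\sum_{p\in U\setminus C}y^U_ps_p)$ and integrate over the
coordinates that were fixed. By \eqref{eq:reflect} and Tonelli's theorem, the
result is $Z_U(y^U)=b^{-1}Z_{U'}(y^{U'})$.
\end{proof}

The convergence of this integral yields rule (H1).

\begin{prop}\label{prop:initial}
If $p$ is not a top, then $\sum_{q\le p}y^P_q=\beta_p$ for every
$\beta\in\RR^P$.
\end{prop}

\begin{proof}
Summing \eqref{eq:y} gives
\[
  \sum_{q\le p}y^P_q=\beta_p+\sum_{q<p}m_q\beta_q,
  \qquad\text{where}\quad m_q=1+\sum_{q<r\le p}a(r,q).
\]
The $m_q$ are integers that do not depend on $\beta$. We first check that
$m_q\le0$. Let $q=c_0<\dots<c_j$ be the elements of $D(q)$ in $[q,p]$. The
positive terms $a(r,q)$ come from $c_1,\dots,c_j$ and add up to $2j$. Since
$p\ne q$ and $p$ is not a top, $c_j\ne p$, so $c_j$ has an upper cover in
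$[q,p]$. This cover and the inner pairs of $[c_0,c_1],\dots,[c_{j-1},c_j]$ are
$2j+1$ distinct elements, each contributing $-1$. Thus $m_q\le0$.

Now take $\beta=(1,\dots,1)$. It is balanced and positive, so $Z_P(y^P)=1$ by
Proposition~\ref{prop:integral}. Lemma~\ref{lem:cone}, applied to the lower set
$\{q:q\le p\}$, gives $1+\sum_{q<p}m_q>0$. As the $m_q$ are nonpositive
integers, they all vanish.
\end{proof}

\section{Proof of the multivariate hook length formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give the $x_D$ real values, and let $\beta$ be the unique vector with
$y^P_p=x_{D(p)}$ for all $p$. It satisfies rule (H2) by
Lemma~\ref{lem:balanced} and rule (H1) by Proposition~\ref{prop:initial}. Hence
$\beta_p=H_p(\bx)$ for all $p$.

Let $X$ be the open set of those $\bx$ for which every $H_p(\bx)$ is positive.
By Lemma~\ref{lem:balanced}, every balanced vector comes from some $\bx$, so the
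all-ones vector shows that $X$ is nonempty. For $\bx\in X$,
Proposition~\ref{prop:integral} and Lemma~\ref{lem:cone} give
\[
  \prod_{p\in P}\frac1{H_p(\bx)}=Z_P(y^P)=\sum_T\weight(T).
\]
Rational functions that agree on a nonempty open set are equal.
\end{proof}

\begin{remark}
The substitution $t\mapsto\ell_i+r_i-t$ preserves integers when $\ell_i$ and
$r_i$ are integers. So the proof of Proposition~\ref{prop:integral} also works
with sums over integer points in place of integrals, with $1/b$ replaced by
$1/(1-e^{-b})$. For $\bx\in X$ this gives
\[
  \sum_{s\in\Omega_P\cap\mathbb{Z}^P}\exp\Bigl(-\sum_{p\in P}x_{D(p)}s_p\Bigr)
  =\prod_{p\in P}\frac1{1-e^{-H_p(\bx)}},
\]
the multivariate formula of Peterson and Proctor for $P$-partitions
\cite{Pro14}.
\end{remark}

\end{document}
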